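# A short self-contained proof of the Takigiku–Tsuchioka identities for $A_2^{(2)}$ at levels 5 and 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takigiku and Tsuchioka found six triple and quadruple sums for principal characters of level 5 and 7 standard modules of $A_2^{(2)}$. Their proof uses a computer-found $q$-WZ certificate, four identities from Slater's list and the two Rogers–Ramanujan identities. We show that all six sums are $(-q;q)_\infty$ times values of a single series, and we evaluate the six values by one short argument. The only summation formulas quoted are the $q$-binomial theorem and Jacobi's triple product identity.

## 1. Introduction

Let $0<|q|<1$. For $0\le n\le\infty$ write $(b;q)_n=\prod_{0\le s<n}(1-bq^s)$ and $(b_1,\dots,b_h;q)_n=(b_1;q)_n\cdots(b_h;q)_n$. Put

$$\Pi_m(b_1,\dots,b_h)=\prod_{s=1}^h\frac1{(q^{b_s},q^{m-b_s};q^m)_\infty},\qquad D=(q;q)_i\,(q^2;q^2)_j\,(q^2;q^2)_k,$$

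$$\begin{aligned}
Q_1&=\tbinom i2+8\tbinom j2+2\tbinom k2+2ij+2ik+4jk+i,\\
Q_2&=\tbinom i2+8\tbinom j2+10\tbinom k2+2ij+2ik+8jk+i,\\
Q_3&=\tbinom i2+2\tbinom j2+2\tbinom k2+8\tbinom \ell2+ij+ik+2i\ell+4jk+4j\ell+4k\ell+i.
\end{aligned}$$

Summation indices run over the nonnegative integers unless a range is shown.

**Theorem 1** (Takigiku–Tsuchioka [TT, Theorems 1.2–1.4]).

$$\begin{aligned}
\sum_{i,j,k}\frac{(-1)^kq^{Q_1+5j+k}}{D}&=\Pi_{16}(2,3,4,5),\\
\sum_{i,j,k}\frac{(-1)^kq^{Q_1+7j+3k}}{D}&=\Pi_{16}(1,4,6,7),\\
\sum_{i,j,k}\frac{q^{Q_2+4j+5k}}{D}&=\Pi_{20}(1,3,4,5,7,9),\\
\sum_{i,j,k}\frac{q^{Q_2+8j+9k}}{D}&=\Pi_{20}(1,3,5,7,8,9),\\
\sum_{i,j,k,\ell}\frac{(-1)^kq^{Q_3+3j+k+6\ell}}{D\,(q^4;q^4)_\ell}&=\Pi_{20}(2,3,4,5,6,7),\\
\sum_{i,j,k,\ell}\frac{(-1)^kq^{Q_3+2j+4k+8\ell}}{D\,(q^4;q^4)_\ell}&=\Pi_{20}(1,2,5,6,8,9).
\end{aligned}$$

By Lepowsky's numerator formula (see [KR, §5]), these products are the principal characters of the standard $A_2^{(2)}$-modules with highest weights $5\Lambda_0$, $\Lambda_0+2\Lambda_1$, $5\Lambda_0+\Lambda_1$, $\Lambda_0+3\Lambda_1$, $7\Lambda_0$ and $3\Lambda_0+2\Lambda_1$, respectively.

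### Previous work

The only proof of the whole theorem that we know is the original one. It reduces each multisum to a single sum with the help of four finite summation formulas [TT, Lemma 2.1]. One of these is proved by a $q$-WZ certificate found with the $q$-Zeilberger algorithm. The middle pair of identities then follows from the Rogers–Ramanujan identities. For the other two pairs, the single sum is expanded again into a double sum and summed in the other order. The results are matched with entries 38, 39, 94 and 99 of Slater's list [S2].

Later, Kanade and Russell [KR] found different sums for all standard $A_2^{(2)}$-modules using the Bailey lattice. The reduction for the middle pair is coefficientwise equivalent to an identity of Z. Li and Wang [LW], which H. Li proved bijectively [Li, Theorem 1.3]. The recent papers [TT2, W] treat the related series for level 2 modules of $A^{(2)}_{\rm odd}$.

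### What is new

For $0<|p|<1$ define

$$F_{p,t}(x)=\sum_n\frac{w_n\,x^n}{(p;p)_n},\qquad w_n=p^{\binom n2}(t+p)(t+p^2)\cdots(t+p^n).$$

We need two cases of the weight:

$$w_n=p^{n^2}\ \text{ if }t=0,\qquad\quad w_n=(-1)^nq^{n^2}(q;q^2)_n\ \text{ if }(p,t)=(q^2,-q).\tag{1}$$

The proof rests on the following observation.

> The three pairs of sums in Theorem 1 are $(-q;q)_\infty F_{p,t}(1)$ and $(-q;q)_\infty F_{p,t}(p)$, for $(p,t)=(q^2,-q)$, $(q^4,0)$ and $(-q,0)$.

It is simpler than the proof in [TT] in three ways.

1. **No WZ certificate is needed.** After completing a square, the finite sum in question is an instance of the finite $q$-binomial theorem.
2. **The second round of transformations and Slater's list are not needed.** The single sums that occur midway through [TT, §§3, 5] are already the Göllnitz–Gordon and Rogers–Ramanujan series, with $q$ replaced by $-q$.
3. **One evaluation, proved in full, replaces six quoted identities.** Even the Rogers–Ramanujan identities are not assumed. A reader who accepts those and the Göllnitz–Gordon identities may skip the proofs in Section 4.

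From [TT] we keep the grouping of the indices, the reduction of the middle pair and the generating function (7). All are derived here. The formulas in Section 4 are classical, and the method there is that of Rogers [R] and Bailey [B].

## 2. The two quoted formulas

The first is the $q$-binomial theorem [GR, (II.3)]:

$$\sum_n\frac{(b;p)_n}{(p;p)_n}z^n=\frac{(bz;p)_\infty}{(z;p)_\infty}\qquad(|z|<1).\tag{2}$$

With $P_n(u,v)=\prod_{s=0}^{n-1}(u+vp^s)$, its homogeneous form is

$$\sum_n\frac{P_n(u,v)}{(p;p)_n}z^n=\frac{(-vz;p)_\infty}{(uz;p)_\infty}\qquad(|uz|<1).\tag{2$'$}$$

The cases $(u,v)=(1,0)$ and $(0,1)$ are Euler's identities

$$\sum_n\frac{z^n}{(p;p)_n}=\frac1{(z;p)_\infty}\quad(|z|<1),\qquad\quad\sum_n\frac{p^{\binom n2}z^n}{(p;p)_n}=(-z;p)_\infty.\tag{3}$$

Expanding the right side of (2) by (3) and comparing coefficients gives the finite form

$$\sum_{j+k=n}\frac{p^{\binom j2}(-b)^j}{(p;p)_j(p;p)_k}=\frac{(b;p)_n}{(p;p)_n}.\tag{4}$$

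The second is Jacobi's triple product identity [GR, (II.28)]:

$$\sum_{r\in\mathbb Z}(-1)^rp^{\binom r2}z^r=(z,p/z,p;p)_\infty\qquad(z\ne0).\tag{5}$$

Since $1/(p;p)_n$ is bounded in $n$, all series below converge absolutely and may be rearranged.

## 3. Factoring out $(-q;q)_\infty$

Put $n=j+k$ in the triple sums and $n=j+k+2\ell$ in the quadruple sums. Define

$$A(x)=\sum_{i,j,k}\frac{(-1)^kq^{Q_1+5j+k}x^n}{D},\qquad B(x)=\sum_{i,j,k}\frac{q^{Q_2+4j+5k}x^n}{D},$$

$$C(x)=\sum_{i,j,k,\ell}\frac{(-1)^jq^{Q_3+j+3k+6\ell}x^n}{D\,(q^4;q^4)_\ell}.$$

The six sums of Theorem 1 are, in order,

$$A(1),\quad A(q^2),\quad B(1),\quad B(q^4),\quad C(1),\quad C(-q).$$

For $C(1)$, interchange $j$ and $k$, which fixes $Q_3$ and $D$. For $C(-q)$, note that $(-1)^{j+n}=(-1)^k$.

**Proposition 2.** For all $x\in\mathbb C$,

$$\frac{A(x)}{(-q;q)_\infty}=F_{q^2,-q}(x),\qquad \frac{B(x)}{(-q;q)_\infty}=F_{q^4,0}(x),\qquad \frac{C(x)}{(-q;q)_\infty}=F_{-q,0}(x).$$

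*Proof.* The three exponents of $q$ are

$$\begin{aligned}
Q_1+5j+k&=\tbinom{i+1}2+2in+n^2+j(j-1)+(2n+2)j,\\
Q_2+4j+5k&=\tbinom{i+1}2+2in+4n^2+k^2,\\
Q_3+j+3k+6\ell&=\tbinom{i+1}2+in+n^2+2(jk+k+\ell).
\end{aligned}$$

Fix $n$. Put $N=2n$ for $A$ and $B$, and $N=n$ for $C$. By (3), the sum over $i$ is

$$\sum_i\frac{q^{\binom{i+1}2+iN}}{(q;q)_i}=(-q^{N+1};q)_\infty=\frac{(-q;q)_\infty}{(-q;q)_N}.\tag{6}$$

So it suffices to show that the finite sum over the remaining indices is $(-q;q)_N\,w_n/(p;p)_n$, with $w_n$ as in (1).

*The series $A$.* By (4) in base $q^2$ with $b=q^{2n+2}$, the finite sum is

$$(-1)^nq^{n^2}\sum_{j+k=n}\frac{q^{j(j-1)}(-q^{2n+2})^j}{(q^2;q^2)_j(q^2;q^2)_k}=(-1)^nq^{n^2}\frac{(q^{2n+2};q^2)_n}{(q^2;q^2)_n}.$$

This is the required value, because

$$(q^{2n+2};q^2)_n=\frac{(-q;q)_{2n}(q;q)_{2n}}{(q^2;q^2)_n}=(-q;q)_{2n}\,(q;q^2)_n.$$

*The series $B$.* By (4) in base $q^2$ with $b=-q$, and with $j,k$ interchanged, the finite sum is

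$$q^{4n^2}\sum_{j+k=n}\frac{q^{k^2}}{(q^2;q^2)_j(q^2;q^2)_k}=q^{4n^2}\frac{(-q;q^2)_n}{(q^2;q^2)_n}=(-q;q)_{2n}\frac{q^{4n^2}}{(q^4;q^4)_n}.$$

*The series $C$.* The finite sum is $q^{n^2}$ times the coefficient of $z^n$ in the following series, where $|z|<1$. Sum over $j$ and $\ell$ by (3), and then over $k$ by (2):

$$\begin{aligned}
\sum_{j,k,\ell}\frac{(-q^{2k}z)^j\,(q^2z)^k\,(q^2z^2)^\ell}{(q^2;q^2)_j(q^2;q^2)_k(q^4;q^4)_\ell}
&=\frac1{(q^2z^2;q^4)_\infty(-z;q^2)_\infty}\sum_k\frac{(-z;q^2)_k}{(q^2;q^2)_k}(q^2z)^k\\
&=\frac{(-q^2z^2;q^2)_\infty}{(q^2z^2;q^4)_\infty(-z,q^2z;q^2)_\infty}\\
&=(1-z)\frac{(-q^2z^2;q^2)_\infty}{(z^2;q^2)_\infty}.
\end{aligned}\tag{7}$$

The last step uses $(1-z)(-z,q^2z;q^2)_\infty=(z^2;q^4)_\infty$. By (2), the finite sum is therefore

$$(-1)^nq^{n^2}\frac{(-q^2;q^2)_{\lfloor n/2\rfloor}}{(q^2;q^2)_{\lfloor n/2\rfloor}}=(-q)^{n^2}\prod_{s=1}^n\frac{1+q^s}{1-(-q)^s}=(-q;q)_n\frac{(-q)^{n^2}}{(-q;-q)_n},$$

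since the factors with $s$ odd equal $1$. ∎

## 4. Evaluating the single series

In this section $(p)_n=(p;p)_n$ and $a\in\{0,1\}$.

The first lemma goes back to Rogers [R] and gives the Bailey pairs B(1) and B(2) of [S1]. Its proof is in the spirit of Chapman's recurrence proof [C] of Bressoud's identities.

**Lemma 3.** For $n\ge0$,

$$\frac{p^{an}}{(p)_n}=\sum_{r=-n}^n\frac{(-1)^rp^{r(3r+1)/2+ar}}{(p)_{n-r}(p)_{n+r}}.$$

*Proof.* Let $c_r$ be the summand for $a=0$, and let $\beta_n=\sum c_r$, with sums taken over $|r|\le n$. Since $c_rp^{-r}=c_{-r}$, we have $\sum c_rp^{-r}=\beta_n$. Also

$$\sum c_r(p^r-p^n)=\sum_{r=-n}^{n-1}\frac{(-1)^rp^{3r(r+1)/2}}{(p)_{n-r-1}(p)_{n+r}}=0,$$

because $r\mapsto-1-r$ changes the sign of the summand. Thus $\sum c_rp^r=p^n\beta_n$, which reduces the case $a=1$ to $a=0$. For $n\ge1$, these two relations give

$$\beta_{n-1}=\sum c_r(1-p^{n-r})(1-p^{n+r})=(1-p^n-p^{2n}+p^{2n})\beta_n=(1-p^n)\beta_n.$$

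As $\beta_0=1$, we get $\beta_n=1/(p)_n$. ∎

The second lemma is a form of the classical ${}_1\phi_1$ sum.

**Lemma 4.** For $r\ge0$,

$$\sum_{n\ge r}\frac{w_n}{(p)_{n-r}(p)_{n+r}}=\frac{w_r\,(-tp^r;p)_\infty}{(p)_\infty}.$$

*Proof.* Put $n=r+m$, $u=tp^r$ and $v=p^{2r+1}$. Then

$$w_n=w_r\,p^{\binom m2}P_m(u,v),\qquad \frac{(p)_\infty}{(p)_{n+r}}=(vp^m;p)_\infty=\sum_h\frac{p^{\binom h2+mh}(-v)^h}{(p)_h}.$$

So the sum in the lemma is $w_r/(p)_\infty$ times

$$\sum_M p^{\binom M2}\sum_{m+h=M}\frac{P_m(u,v)\,(-v)^h}{(p)_m(p)_h}.$$

By (2′) and (3), the inner sum is the coefficient of $z^M$ in

$$\frac{(-vz;p)_\infty}{(uz;p)_\infty}\cdot\frac1{(-vz;p)_\infty}=\frac1{(uz;p)_\infty},$$

which is $u^M/(p)_M$. By (3), the outer sum is then $(-u;p)_\infty$. ∎

Multiply Lemma 3 by $w_n$, sum over $n$, and apply Lemma 4:

$$F_{p,t}(p^a)=\frac1{(p)_\infty}\sum_{r\in\mathbb Z}(-1)^rp^{r(3r+1)/2+ar}\;w_{|r|}\,(-tp^{|r|};p)_\infty.$$

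By (1), the factor $w_{|r|}(-tp^{|r|};p)_\infty$ equals $p^{r^2}$ when $t=0$. It equals $(-1)^rq^{r^2}(q;q^2)_\infty$ when $(p,t)=(q^2,-q)$. Hence (5) gives

$$F_{p,0}(p^a)=\frac1{(p)_\infty}\sum_{r\in\mathbb Z}(-1)^rp^{5\binom r2+(3+a)r}=\frac1{(p^{1+a},p^{4-a};p^5)_\infty},\tag{8}$$

$$\begin{aligned}
F_{q^2,-q}(q^{2a})&=\frac{(q;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{r\in\mathbb Z}q^{8\binom r2+(5+2a)r}\\
&=\frac{(q;q^2)_\infty}{(q^2;q^2)_\infty}\,(-q^{3-2a},-q^{5+2a},q^8;q^8)_\infty.
\end{aligned}\tag{9}$$

Here (8) is the pair of Rogers–Ramanujan identities, and (9) is the pair of Göllnitz–Gordon identities with $q$ replaced by $-q$.

## 5. Proof of Theorem 1

It remains to collect factors. Sorting exponents into residue classes and using $1+y=(1-y^2)/(1-y)$, we have

$$(-q;q)_\infty=\frac1{(q;q^2)_\infty}=\Pi_{20}(1,3,5,7,9),\qquad \frac{(q^8;q^8)_\infty}{(q^2;q^2)_\infty}=\Pi_{16}(2,4,6),$$

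$$(-q^b,-q^{m-b};q^m)_\infty=\frac{\Pi_{2m}(b,m-b)}{\Pi_{2m}(2b)}\qquad(0<b<m).$$

Now apply Proposition 2. Use (9) for $A$, (8) with $p=q^4$ for $B$, and (8) with $p=-q$ for $C$:

$$\begin{aligned}
A(1)&=\Pi_{16}(2,4,6)\,(-q^3,-q^5;q^8)_\infty&&=\Pi_{16}(2,3,4,5),\\
A(q^2)&=\Pi_{16}(2,4,6)\,(-q,-q^7;q^8)_\infty&&=\Pi_{16}(1,4,6,7),\\
B(1)&=\frac{\Pi_{20}(1,3,5,7,9)}{(q^4,q^{16};q^{20})_\infty}&&=\Pi_{20}(1,3,4,5,7,9),\\
B(q^4)&=\frac{\Pi_{20}(1,3,5,7,9)}{(q^8,q^{12};q^{20})_\infty}&&=\Pi_{20}(1,3,5,7,8,9),\\
C(1)&=\frac{\Pi_{20}(1,3,5,7,9)}{(-q,q^4,q^6,-q^9;q^{10})_\infty}&&=\Pi_{20}(2,3,4,5,6,7),\\
C(-q)&=\frac{\Pi_{20}(1,3,5,7,9)}{(q^2,-q^3,-q^7,q^8;q^{10})_\infty}&&=\Pi_{20}(1,2,5,6,8,9).
\end{aligned}$$

These are the six identities of Theorem 1. ∎

**Remark.** This last step is reversible. By Proposition 2, the level 5 pair is equivalent to the Göllnitz–Gordon identities, and each level 7 pair is equivalent to the Rogers–Ramanujan identities. Thus the two evaluations (8) and (9) are exactly what Theorem 1 requires.
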